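\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hy}{\mathbb{H}}

\begin{document}

\title{Crossing rotation vectors and periodic orbits\\ for higher genus surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guih\'eneuf and Militon proved that if the homotopical rotation set of a surface homeomorphism contains the directions of two closed geodesics that cross, then every positive word involving both geodesics is the direction of infinitely many periodic orbits. Their proof relies on the forcing theory of Le Calvez and Tal. We give a short proof, in which the only result quoted from dynamics is Franks' lemma on free disks. It consists in following two hyperbolic half-planes, chosen at a suitable scale. The same half-planes also produce a rotational horseshoe.
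\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A recurring aim of rotation theory is to find periodic orbits from the way long pieces of orbits wind around a space. For the circle this goes back to Poincar\'e. For a torus homeomorphism isotopic to the identity, the rotation set is convex \cite{MZ} and each rational point of its interior comes from a periodic orbit \cite{Franks89}. In higher genus, homology retains only part of the winding, and one would like to prescribe the homotopy class of the periodic orbits. A theorem of this kind concludes the memoir of Guih\'eneuf and Militon \cite{GM}. The purpose of this paper is to prove it by elementary means.

\subsection*{Homotopical rotation sets}

Let $S$ be an orientable hyperbolic surface of finite type, for instance a closed surface of genus at least $2$, and let $f$ be a homeomorphism of $S$ homotopic to the identity. As in \cite{GM}, we work with the canonical lift $\tilde f$ of $f$ to $\Hy^2$. It commutes with the deck transformations, and it extends to a homeomorphism of the closed disk $\D=\Hy^2\cup\partial\Hy^2$ which is the identity on the boundary circle. These are the only properties of $\tilde f$ that will be used.

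Let $\tilde\gamma$ be an oriented geodesic from $\alpha\in\partial\D$ to $\beta\in\partial\D$, and let $\pi$ be the orthogonal projection on $\tilde\gamma$. Following \cite{GM}, for $v>0$, the pair $(\tilde\gamma,v)$ belongs to the \emph{rotation set} $\rho(f)$ if there are points $x_k\in\Hy^2$ and times $n_k\to+\infty$ with
\[
x_k\to\alpha,\qquad \tilde f^{n_k}(x_k)\to\beta,\qquad
\frac{1}{n_k}\,d\big(\pi(x_k),\pi(\tilde f^{n_k}(x_k))\big)\to v .
\]
For a hyperbolic deck transformation $T$, we write $T_-$ and $T_+$ for its repelling and attracting fixed points, $\tilde\gamma(T)$ for its axis oriented from $T_-$ to $T_+$, and $\ell(T)$ for its translation length. If $\tilde f^q(x)=Tx$ with $x\in\Hy^2$ and $q\ge1$, then $x$ projects to a periodic point of $f$, which \emph{realises} the rotation vector $(\tilde\gamma(T),\ell(T)/q)$: take $x_k=T^{-k}x$ and $n_k=2kq$.

\subsection*{Review of the results}

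A \emph{word} in $T_1,T_2$ is a product of these two letters, without inverses. It is \emph{mixed} if both letters occur, and $|w|$ denotes the number of letters of $w$.

\begin{thm}\label{ThA}
Let $T_1,T_2$ be hyperbolic deck transformations whose axes cross. Assume that $\rho(f)$ contains $(\tilde\gamma(T_1),v_1)$ and $(\tilde\gamma(T_2),v_2)$ for some $v_1,v_2>0$. Then there is a constant $K$ such that, for every mixed word $w$ in $T_1,T_2$ and every integer $q>K|w|$, some $x\in\Hy^2$ satisfies
\[\tilde f^q(x)=wx.\]
In particular, infinitely many nonzero rotation vectors of direction $\tilde\gamma(w)$ are realised by periodic orbits.
\end{thm}

This contains Theorem~F of \cite{GM}, together with the corollary stated in Section~10 of that paper. The closed geodesics need not be simple, and the two given rotation vectors need not come from periodic orbits. The proof occupies Sections~\ref{SecSetting} to~\ref{SecTwo}.

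Section~\ref{SecHorse} is a complement, not needed for Theorem~\ref{ThA}. It shows that the same construction gives a horseshoe in the sense of \cite{GM} (see Definition~\ref{DefHorse}).

\begin{thm}\label{ThB}
Under the hypotheses of Theorem~\ref{ThA}, there are two words $g_1,g_2$ in $T_1,T_2$, generating a free group of rank $2$, such that for every large $q$ the map $f^q$ has a rotational horseshoe with deck transformations $g_1,g_2$.
\end{thm}

A closed geodesic with a transverse self-intersection has two lifts that cross, and $\rho(f)$ is invariant under deck transformations. So both theorems apply to it.

\begin{cor}\label{CorC}
Assume that $(\tilde\gamma(T),v)\in\rho(f)$ with $v>0$, and that $\tilde\gamma(T)$ crosses its image by a deck transformation $g$. Then an iterate of $f$ has a rotational horseshoe, and every mixed word in $T$ and $gTg^{-1}$ is the direction of infinitely many periodic orbits.
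\end{cor}

This is the qualitative content of Theorem~E of \cite{GM}. That theorem also names the iterate and six deck transformations for the horseshoe; we do not recover these explicit data.

\subsection*{Earlier work and idea of the proof}

The proof in \cite{GM} first obtains recurrent orbits in the two directions, from ergodic theory and results of Lessa and Handel. It then takes a Brouwer--Le Calvez foliation \cite{LC05} and studies, case by case, how its leaves meet the two trajectories, so as to apply the forcing and horseshoe theorems of Le Calvez and Tal \cite{LCT1,LCT2}. One of the cases uses an idea of Lellouch \cite{Lellouch}. The later results that we know in this direction are also based on forcing theory. They include the extension to ergodic measures with crossing tracking geodesics by Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GGL}, and the results of \cite{GT,G25}.

Our starting point is the remark behind the fundamental proposition of forcing theory \cite[Proposition~20]{LCT1}. Suppose that a set $X$ meets a set $Y$, that $X'$ meets $Y'$, and that the two unions cross. Then one of the four intersections
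\[X\cap X',\qquad Y\cap Y',\qquad X'\cap Y,\qquad X\cap Y'\]
is nonempty. To concatenate orbits, one has to rule out the first three, and this is what Brouwer lines are for. The remark was used without a foliation by Le Calvez \cite{LC20}, and with half-planes in \cite[Section~5]{GM}; for two different geodesics, it gives there only an alternative \cite[Proposition~C]{GM}.

We rule out the three intersections as follows. The sets $X$ and $X'$ will be images of two tiny half-planes by almost the same iterate of $\tilde f$. They are disjoint because $\tilde f$ is the identity at infinity, and the same goes for $Y$ and $Y'$. The third intersection is the real issue. To deal with it, we set aside the two given directions and consider the orbits that \emph{turn}, going from $(T_1)_-$ to $(T_2)_+$. When such an orbit is crossed with a suitable translate of itself, the unwanted intersection is again an orbit that turns, but a faster one. It cannot exist if the first orbit was chosen as fast as possible, at a scale where the minimal time has bounded increments. Such scales are found by a selection of record times, as in Pliss' lemma \cite{Pliss}. The periodic point then comes from Franks' lemma, used as in his proof of the Poincar\'e--Birkhoff theorem \cite{Franks88}.

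\section{Setting and plane topology}\label{SecSetting}

From now on the hypotheses of Theorem~\ref{ThA} are in force. Everything takes place in $\D$, so we write $f$ for $\tilde f$. We also set $a=T_1$ and $b=T_2$.

Orient $\partial\D$ so that $a_-,b_-,a_+,b_+$ come in this cyclic order. Intervals of $\partial\D$ refer to this orientation, and we put
\[I_-=[a_-,b_-],\qquad I_+=[a_+,b_+].\]
The north--south dynamics of $a$ and $b$ give
\begin{equation}\label{EqArcs}
aI_+\subset[a_+,b_+),\quad bI_+\subset(a_+,b_+],\quad
a^{-1}I_-\subset[a_-,b_-),\quad b^{-1}I_-\subset(a_-,b_-].
\end{equation}
Hence, if $w$ is a mixed word, then $w$ sends $I_+$ into its interior and $w^{-1}$ sends $I_-$ into its interior. So $w$ is hyperbolic, with
\begin{equation}\label{EqFix}
w_-\in(a_-,b_-),\qquad w_+\in(a_+,b_+).
\end{equation}

Two pairs of points of $\partial\D$ are \emph{linked} if the four points are distinct and alternate on the circle. By the Jordan curve theorem, two paths of $\D$ whose pairs of endpoints are linked must meet. We use this in the following form.

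\begin{lemma}\label{LemCross}
Let $X,Y,X',Y'$ be path connected subsets of $\D$, containing respectively points $\xi,\eta,\xi',\eta'$ of $\partial\D$ such that $\{\xi,\eta\}$ and $\{\xi',\eta'\}$ are linked. Assume that $X$ meets $Y$, that $X'$ meets $Y'$, and that $X\cap X'=Y\cap Y'=\emptyset$. Then $X$ meets $Y'$ or $X'$ meets $Y$.
\end{lemma}

\begin{proof}
A path from $\xi$ to $\eta$ in $X\cup Y$ meets a path from $\xi'$ to $\eta'$ in $X'\cup Y'$.
\end{proof}

The second tool is the case of two disks in \cite[Proposition~1.3]{Franks88}. A set $D$ is \emph{free} for a map $F$ if $F(D)\cap D=\emptyset$.

\begin{lemma}[Franks]\label{LemFranks}
Let $F$ be an orientation preserving homeomorphism of $\R^2$, and let $D_1,D_2$ be disjoint free open topological disks. If $F^m(D_1)$ meets $D_2$ and $F^n(D_2)$ meets $D_1$ for some $m,n\ge1$, then $F$ has a fixed point.
\end{lemma}

The lemma remains true for two disjoint free path connected sets. Indeed, the two intersections involve two points of each set. Join them by a simple arc, possibly reduced to a point, inside that set, and thicken the two arcs into disjoint free open disks.

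\section{Half-planes in place of Brouwer lines}\label{SecHalf}

In this section we construct two sets $U$ and $V$, which take over the role played by the leaves of the foliation in forcing theory (Proposition~\ref{PropUV}).

Let $p_a:\D\to[-\infty,+\infty]$ be the orthogonal projection on $\tilde\gamma(a)$, read in an arclength coordinate divided by $\ell(a)$. It is continuous, finite outside $\{a_-,a_+\}$, and $p_a\circ a=p_a+1$. Define $p_b$ likewise. For an integer $s\ge1$, consider the compact half-planes
\[A_s^\pm=\{\pm p_a\ge s\},\qquad B_s^\pm=\{\pm p_b\ge s\}.\]
As $s\to+\infty$, they decrease to $\{a_\pm\}$ and $\{b_\pm\}$. More generally, for a fixed $k\in\Z$ and a fixed deck transformation $g$, the sets $f^k(gA_s^\pm)$ decrease to $\{ga_\pm\}$, and the sets $f^k(gB_s^\pm)$ decrease to $\{gb_\pm\}$. We will use repeatedly that two decreasing sequences of compact sets with disjoint limits are eventually disjoint.

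\subsection{Orbits that turn}

The next lemma is the only place where the rotation vectors are used.

\begin{lemma}\label{LemTurn}
Up to exchanging $a$ and $b$, there is an integer $C\ge1$ such that $f^{Cs}(A_s^-)$ meets $B_s^+$ for infinitely many $s$.
\end{lemma}

\begin{proof}
The function $p_a\circ f^n-p_a$ is continuous and $a$-invariant on $\D\setminus\{a_-,a_+\}$, whose quotient by $a$ is compact. So it has a maximum $m_n$. The sequence $(m_n)$ is subadditive, hence
\[\inf_{n\ge1}\frac{m_n}{n}=\lim_{n\to+\infty}\frac{m_n}{n}\ge\frac{v_1}{\ell(a)}>0.\]
Take an integer $C\ge 3\ell(a)/v_1$. For each $s\ge1$, there is a point $x$ with $p_a(f^{Cs}(x))-p_a(x)\ge3s$. Moving $x$ by a power of $a$, we may assume that $-s-1<p_a(x)\le-s$, and then $p_a(f^{Cs}(x))\ge s$. Thus $f^{Cs}(A_s^-)$ meets $A_s^+$. If also $C\ge3\ell(b)/v_2$, then $f^{Cs}(B_s^-)$ meets $B_s^+$ for the same reason.

For large $s$ we have $A_s^-\cap B_s^-=A_s^+\cap B_s^+=\emptyset$. Apply Lemma~\ref{LemCross} to
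\[(X,Y)=\big(f^{Cs}(A_s^-),A_s^+\big),\qquad (X',Y')=\big(f^{Cs}(B_s^-),B_s^+\big).\]
Either $f^{Cs}(A_s^-)$ meets $B_s^+$, or $f^{Cs}(B_s^-)$ meets $A_s^+$. One of the two occurs for infinitely many $s$.
\end{proof}

Theorems~\ref{ThA} and~\ref{ThB} are symmetric in $a$ and $b$. So we make this exchange if it is needed, reversing the orientation of $\partial\D$ to keep the conventions of Section~\ref{SecSetting}.

\subsection{Choice of the scale}

Define the \emph{transit time} at scale $s$ by
\[\tau(s)=\min\big\{n\ge0\mid f^n(A_s^-)\cap B_s^+\neq\emptyset\big\}.\]
It is nondecreasing in $s$, and finite by Lemma~\ref{LemTurn}. It tends to $+\infty$ because $a_-\ne b_+$. Set $K=C+1$, and call $s$ a \emph{good scale} if
\begin{equation}\label{EqGood}
\tau(s)-Ks\le\tau(t)-Kt\qquad\text{for all }1\le t\le s.
\end{equation}
By Lemma~\ref{LemTurn}, the sequence $\tau(s)-Ks$ is not bounded below. So there are infinitely many good scales. For such a scale, put
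\[U=f^{\tau(s)}(A_s^-),\qquad V=B_s^+.\]
These are closed topological disks, containing $a_-$ and $b_+$ respectively. The set $U$ may be large and complicated, but its trace $U\cap\partial\D=A_s^-\cap\partial\D$ decreases to $\{a_-\}$.

We say that a property of $U$ and $V$ holds \emph{eventually} if it holds at all large enough good scales. Each proof below uses finitely many such properties.

\begin{proposition}\label{PropUV}
Fix a deck transformation $g$ and integers $k\in\Z$ and $i,j\ge0$. The following hold eventually.
\begin{enumerate}[label=(\roman*)]
\item $U\cap V\neq\emptyset$ and $f^{-1}(U)\cap V=\emptyset$.
\item If $ga_-\neq a_-$, then $f^k(gU)\cap U=\emptyset$. If $gb_+\ne b_+$, then $f^k(gV)\cap V=\emptyset$.
\item If $k>K\max(i,j)$, then $f^{-k}(b^ja^iU)\cap V=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
Point (i) follows from the definition of $\tau(s)$, as soon as $\tau(s)\ge1$.

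For (ii), note that $f^k(gU)\cap U$ is the image by $f^{\tau(s)}$ of $f^k(gA_s^-)\cap A_s^-$. The last two sets decrease to the distinct points $ga_-$ and $a_-$. Likewise, $f^k(gV)$ and $V$ decrease to $gb_+$ and $b_+$.

For (iii), let $N=\max(i,j)$, and take a good scale $s>N$ with $\tau(s)\ge k$. We have $a^iA_s^-\subset A_{s-N}^-$ and $b^{-j}B_s^+\subset B_{s-N}^+$, so
\[f^{-k}(a^iU)\cap b^{-j}V\ \subset\ f^{\tau(s)-k}(A_{s-N}^-)\cap B_{s-N}^+.\]
The right-hand side is empty, since $0\le\tau(s)-k<\tau(s)-KN\le\tau(s-N)$ by \eqref{EqGood}. It remains to apply $b^j$.
\end{proof}

\section{Two transverse closed geodesics}\label{SecTwo}

We now prove Theorem~\ref{ThA}. We first find orbits that follow a given word, and then a periodic one.

\subsection{Creation of new orbits}

\begin{proposition}\label{PropWord}
Let $w$ be a word that begins with $b$ and ends with $a$, and let $q\ge K|w|$ be an integer. Then eventually $f^q(U)$ meets $wV$.
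\end{proposition}

\begin{proof}
We argue by induction on $|w|$. Write $w=ub^ja^i$ with $i,j\ge1$, where $u$ is either empty or a word that begins with $b$ and ends with $a$. Put $r=K|u|$ and $k=q-r$, so that $k\ge K(i+j)>K\max(i,j)$. Consider
\[(X,Y)=\big(f^r(U),\,uV\big),\qquad (X',Y')=\big(f^{-k}(wU),\,f^{-k}(wV)\big).\]
Eventually $X$ meets $Y$, by the induction hypothesis, or by Proposition~\ref{PropUV}(i) if $u$ is empty. By (i) again, $X'$ meets $Y'$.

These sets contain the pairs of boundary points $\{a_-,ub_+\}$ and $\{wa_-,wb_+\}$. The map $(ub^j)^{-1}$ sends these pairs to
\[\{b^{-j}u^{-1}a_-,\ b_+\}\qquad\text{and}\qquad\{a_-,\ a^ib_+\}.\]
By \eqref{EqArcs}, we have $b^{-j}u^{-1}a_-\in(a_-,b_-]$ and $a^ib_+\in(a_+,b_+)$. So the pairs are linked (Figure~\ref{FigLink}).

In particular $wa_-\ne a_-$ and $wb_+\ne ub_+$, so Proposition~\ref{PropUV}(ii) gives $X\cap X'=Y\cap Y'=\emptyset$ eventually. By Proposition~\ref{PropUV}(iii), we also have eventually
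\[X'\cap Y=u\big(f^{-k}(b^ja^iU)\cap V\big)=\emptyset.\]
By Lemma~\ref{LemCross}, $X$ meets $Y'$. That is, $f^{r+k}(U)$ meets $wV$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.7,>=latex]
\draw (0,0) circle (1);
\draw[thick,->,blue!60!black] (240:1) -- (90:1);
\draw[thick,->,red!70!black] (180:1) -- (45:1);
\draw[dashed,->] (240:1) -- (45:1);
\draw[dotted,thick,->] (180:1) -- (90:1);
\foreach \t in {0,45,90,180,240,270} \fill (\t:1) circle (.02);
\node[left] at (180:1) {$a_-$};
\node[below] at (270:1) {$b_-$};
\node[right] at (0:1) {$a_+$};
\node[above] at (90:1) {$b_+$};
\node[above right] at (45:1) {$a^ib_+$};
\node[below left] at (240:1) {$b^{-j}u^{-1}a_-$};
\end{tikzpicture}
\caption{\label{FigLink}Proof of Proposition~\ref{PropWord}, after applying $(ub^j)^{-1}$. The two solid connections are known. The dotted one would beat the transit time, so the dashed one exists.}
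\end{center}
\end{figure}

\subsection{Creation of periodic points}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Let $w$ be a mixed word and $q>K|w|$. If $f^q(x)=wx$ and $g$ is a deck transformation, then $f^q(gx)=(gwg^{-1})gx$. So we may permute the letters of $w$ cyclically, and assume that $w$ begins with $b$ and ends with $a$. We look for a fixed point in $\Hy^2$ of
\[F=w^{-1}f^q.\]
Note that $F=w^{-1}$ on $\partial\D$.

By \eqref{EqFix}, the points $a_-$ and $b_+$ lie in the same component of $\partial\D\setminus\{w_-,w_+\}$. Order this component from $w_-$ to $w_+$. Then $a_-<b_+$, and $w$ acts on it as a positive translation. Let $n\ge1$ be the integer such that
\[w^{n-1}a_-<b_+\le w^na_-,\]
and let $J$ be the closed segment of this component between $b_+$ and $w^na_-$. It does not contain $a_-$. It is free for $F$, because the largest point of $w^{-1}J$ is $w^{n-1}a_-$. Consider the path connected sets
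\[D_1=f^{-1}(U),\qquad D_2=V\cup J.\]
As the scale grows, $D_1\cap\partial\D$ decreases to $\{a_-\}$ and $D_2$ decreases to $J$. So the following hold eventually.
\begin{itemize}
\item Neither set contains $w_-$ or $w_+$.
\item The sets are disjoint, by Proposition~\ref{PropUV}(i) and because $a_-\notin J$.
\item $D_1$ is free for $F$ by Proposition~\ref{PropUV}(ii), and $D_2$ is free because $J$ is.
\item $F(D_1)$ meets $D_2$, since $f^{q-1}(U)$ meets $wV$ by Proposition~\ref{PropWord}.
\item $F^n(D_2)$ meets $D_1$, since $F^n(w^na_-)=a_-$.
\end{itemize}

Identify $\D\setminus\{w_-,w_+\}$ with the strip $\R\times[0,1]$. The map $F$ acts on each boundary line as an increasing homeomorphism without fixed point. Extend it to $\R^2$ by $F(x,y)=F(x,0)+(0,y)$ for $y\le0$ and $F(x,y)=F(x,1)+(0,y-1)$ for $y\ge1$. This extension preserves orientation, and all its fixed points lie in the open strip, which is $\Hy^2$. By Lemma~\ref{LemFranks}, in its version for path connected sets, it has a fixed point $x$. Thus $f^q(x)=wx$.

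The corresponding periodic orbit realises $(\tilde\gamma(w),\ell(w)/q)$. Different values of $q$ give different speeds, hence different orbits.
\end{proof}

\section{Horseshoe}\label{SecHorse}

This last section proves Theorem~\ref{ThB}. We use the notion of horseshoe of \cite[Section~9]{GM}. A \emph{rectangle} is an embedded copy of $[0,1]^2$ in $\Hy^2$, with its two horizontal and two vertical sides.

\begin{definition}\label{DefHorse}
The intersection of a rectangle $R_1$ with a rectangle $R_2$ is \emph{Markovian} if, in some chart with coordinates $(x,y)$ defined near $R_1\cup R_2$,
\begin{itemize}
\item $R_2=[0,1]^2$ and $R_1\cap\{0\le y\le1\}\subset R_2$;
\item one horizontal side of $R_1$ lies in $\{y<0\}$ and the other in $\{y>1\}$.
\end{itemize}
The map $f^q$ has a \emph{rotational horseshoe} with deck transformations $g_1,g_2$ if there is a rectangle $R$ such that the intersections of $f^q(R)$ with $g_1R$ and with $g_2R$ are Markovian.
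\end{definition}

We need to extend Proposition~\ref{PropUV}(iii) to other translates. This is done by taking a shortcut, in the spirit of \cite[Proposition~B]{GM}.

\begin{lemma}\label{LemShort}
Let $g$ be a deck transformation with $gb_+\ne a_-$. For each large enough $k$, we have eventually $f^{-k}(U)\cap gV=\emptyset$.
\end{lemma}

\begin{proof}
Put $\xi=a_-$ and $\eta=gb_+$. Let $L\subset\partial\D\setminus\{\xi\}$ be a closed arc with $\eta$ in its interior. As $m\to+\infty$, the arcs $a^mL$ tend to $a_+$, so the arcs $b^ma^mL$ tend to $b_+$ inside $(b_-,b_+)$. The points $b^ma^m\xi=b^ma_-$ tend to $b_+$ from the other side. We can therefore fix $m$ such that, for $h=gb^ma^m$, the arc $hL$ and the point $h\xi$ lie in the interior of $L$, on opposite sides of $\eta$. Then $h$ is hyperbolic, $h_+\in hL$ and $h_-\notin L$. So $\xi$ and $\eta$ lie in the same component of $\partial\D\setminus\{h_-,h_+\}$, and for the order from $h_-$ to $h_+$ we have
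\[\xi<h\xi<\eta.\]

Let $k>Km$, $X=f^{-k}(U)$ and $Y=gV$. Eventually, $X$ and $Y$ avoid $h_\pm$, and each of them is disjoint from all its images by $h^l$, $l\neq0$. Indeed, $A_s^-$ and $gB_s^+$ decrease to points of $\D\setminus\{h_-,h_+\}$, where $\langle h\rangle$ acts freely and properly, and $f$ commutes with $h$.

Suppose that $X$ meets $Y$. As $h^nY$ tends to $h_+\notin X$, there is a largest $n\ge0$ such that $X$ meets $h^nY$. Since $\xi<h^{n+1}\xi<h^n\eta<h^{2n+1}\eta$, Lemma~\ref{LemCross} applies to $(X,h^nY)$ and $(h^{n+1}X,h^{2n+1}Y)$. By maximality, $X$ does not meet $h^{2n+1}Y$. So $hX$ meets $Y$, which means that $f^{-k}(b^ma^mU)$ meets $V$. At large good scales, this contradicts Proposition~\ref{PropUV}(iii).
\end{proof}

The rectangle is now built as in \cite[Section~3]{LCT2} and \cite[Section~9]{GM}, with translates of $U$ and $V$ in place of leaves.

\begin{proof}[Proof of Theorem~\ref{ThB}]
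\emph{Choice of the words.} Let $w_1=ba$ and $w_2=ba^2$. They have no common fixed point, since it would be fixed by $a$, contrary to \eqref{EqFix}. Put $\xi_1=a_-$ and $\xi_2=b^{-n}a_-$, with $n$ so large that $(\xi_1,\xi_2)\subset I_-$ contains $(w_1)_-$ and $(w_2)_-$. Put $g_j=w_j^N$ and $\eta_j=g_jb_+\in(a_+,b_+)$. For large $N$, the elements $g_1,g_2$ generate a free group of rank $2$, by ping-pong. For $j\neq l$, the point $g_l^{-1}\eta_j$ tends to $(w_l)_-$ as $N\to+\infty$, so we may also assume that it lies in $(\xi_1,\xi_2)$. Finally, $g_l^{-1}\eta_l=b_+$ and $g_l^{-1}[\xi_1,\xi_2]\subset(\xi_1,\xi_2)$. It follows that, for all indices in $\{1,2\}$,
\begin{equation}\label{EqEnds}
\{g_l\xi_1,g_l\xi_2\}\text{ and }\{\eta_1,\eta_2\}\text{ are linked},\qquad
g_l\xi_i\ne\xi_{i'},\qquad g_l\eta_j\ne\eta_{j'}.
\end{equation}

\emph{Choice of the sets.} Put $U_1=f^{-k}(U)$, $U_2=f^{-k}(b^{-n}U)$ and $V_j=g_jV$, so that $\xi_i\in U_i$ and $\eta_j\in V_j$. Since $g_l\xi_i\ne\eta_j$, Lemma~\ref{LemShort} allows us to fix $k$ such that eventually
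\begin{equation}\label{EqDisj1}
g_lU_i\cap V_j=\emptyset\qquad\text{for all }i,j,l.
\end{equation}
Let $q\ge k+K(n+|g_2|)$ and $\Phi=f^q$. By Proposition~\ref{PropWord}, applied to $g_j$ and $b^ng_j$, eventually each $\Phi(U_i)$ meets each $V_j$. By \eqref{EqEnds} and Proposition~\ref{PropUV}(ii), eventually $U_1\cap U_2=V_1\cap V_2=\emptyset$ and
\begin{equation}\label{EqDisj2}
g_lU_i\cap\Phi(U_{i'})=\emptyset,\qquad V_j\cap g_l\Phi^{-1}(V_{j'})=\emptyset
\end{equation}
for all indices. Fix a good scale at which all this holds, and at which the $U_i$ and the $V_j$ have disjoint traces on $\partial\D$.

\emph{Construction of the rectangle.} The sets $U_1,U_2$ are the images of two disjoint half-planes by the same iterate of $f$, so they are separated by a strip. Each $U_i$ meets $\Phi^{-1}(V_j)$ without being contained in it. So the line bounding $\Phi^{-1}(V_j)$ in $\Hy^2$ contains an arc $\delta_j$ that crosses this strip from $U_1$ to $U_2$. The disjoint arcs $\delta_1,\delta_2$ cut out of the strip a rectangle $R$, of which they are the horizontal sides. Put $\Sigma=U_1\cup R\cup U_2$. By the Schoenflies theorem, some homeomorphism $\Hy^2\to\R^2$ sends $\Sigma\cap\Hy^2$ to $\R\times[0,1]$ and $R$ to $[0,1]^2$, respecting the sides.

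\emph{Markovian intersections.} Fix $l\in\{1,2\}$. The boundary of $\Phi(R)$ lies in $\Phi(U_1)\cup\Phi(U_2)\cup V_1\cup V_2$, so $g_lU_i$ avoids it, by \eqref{EqDisj1} and \eqref{EqDisj2}. As $g_lU_i$ is connected and reaches $\partial\D$, it avoids $\Phi(R)$. Hence
\[\Phi(R)\cap g_l\Sigma\subset g_lR.\]
In the same way, $V_j$ avoids $g_lU_1$, $g_lU_2$ and the boundary of $g_lR$, so it avoids $g_l\Sigma$. The set $g_l\Sigma$ is path connected and contains $g_l\xi_1$ and $g_l\xi_2$, so by \eqref{EqEnds} it separates $V_1$ from $V_2$. The horizontal sides of $\Phi(R)$, which lie in $V_1$ and $V_2$, are therefore on opposite sides of the band $g_l\Sigma$. Thus the intersection of $\Phi(R)$ with $g_lR$ is Markovian.
\end{proof}

\end{document}
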